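\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[shortlabels]{enumitem}

\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ep}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\title{Dimension-free and scalar local gap theorems for Ricci shrinkers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chan and Zhang proved that an $n$-dimensional Ricci shrinker is flat if $\Ric\le\ep(n)g$ on the unit ball about a minimum point of the potential. We prove a local Ricci curvature gap which does not depend on the dimension: it suffices that $|{\Ric}|$ be less than a universal constant on the ball of radius $2\sqrt n$ about any critical point. On the unit ball we obtain $\ep(n)\ge cn^{-2}$. We also show that, in a fixed dimension, the Ricci bound can be replaced by a weaker condition on the scalar curvature alone. For K\"ahler shrinkers we reach the sharp threshold $\Ric<\frac12g$, on a ball of radius comparable to $\sqrt n$. An application to Type~I singularities is included.
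\end{abstract}

\section{Introduction}

Throughout this paper, a Ricci shrinker $(M^n,g,f)$ is a complete connected Riemannian manifold with a smooth function $f$ such that
\begin{align}\label{eq:shrinker}
\Ric+\nabla^2f=\frac12g,\qquad |\nabla f|^2+R=f.
\end{align}
The only flat example is the gaussian shrinker $(\mathbb R^n,g_e,|x|^2/4)$. Tensors are measured in the Hilbert--Schmidt norm, so that $|{\Ric}|^2=\sum R_{ij}^2$. A constant is called \emph{universal} if it depends neither on the shrinker nor on $n$.

The gaussian shrinker is isolated in several senses. Yokota \cite{Yo12} found a gap for the entropy (see also Carrillo-Ni \cite{CN09}), and Chan-Ma-Zhang \cite{CMZ25} made it local. There are gaps for the Gromov-Hausdorff distance \cite{LW20,LLW21} and for the volume ratio \cite{WW25,WZ26}. As for the Ricci curvature, a shrinker is flat if $0\le\Ric<\frac12g$ on $M$, by Naber \cite{Na10}, or if $|{\Ric}|\le\frac1{100n}$ on $M$, by Munteanu-Wang \cite{MW11}. The first local Ricci curvature gap is due to Chan-Zhang.

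\begin{Theorem}[{\cite[Theorem 1.2]{CZ26}}]\label{Thm:CZ}
For every $n$ there exists $\ep(n)>0$ such that a Ricci shrinker $(M^n,g,f)$ is gaussian whenever $\Ric\le\ep(n)g$ on $B(p,1)$ for a minimum point $p$ of $f$.
\end{Theorem}

Their proof is by compactness and gives no estimate of $\ep(n)$. This leaves two questions: how large is the gap, and how much of the Ricci tensor has to be controlled? Our main theorem concerns the first question.

\begin{Theorem}\label{Thm:main}
There exists a universal constant $\ep_0>0$ such that the following holds in all dimensions. Let $(M^n,g,f)$ be a Ricci shrinker, let $p$ be a critical point of $f$, and let $r>0$. Assume that
\begin{align*}
|{\Ric}|\le\ep_0\quad\text{ on }\quad B(p,r),
\end{align*}
and that either $r\ge2\sqrt n$ or $R(p)\le\ep_0r^2/n$. Then the shrinker is gaussian.
\end{Theorem}

\begin{Corollary}\label{Cor:explicit}
If $p$ is a critical point of $f$ and $\Ric\le\ep_0n^{-2}\min\{r^2,n\}\,g$ on $B(p,r)$, then the shrinker is gaussian. In particular, Theorem \ref{Thm:CZ} holds with $\ep(n)=\ep_0n^{-2}$.
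\end{Corollary}

\noindent\emph{Remarks.}
\begin{enumerate}[(1)]
\item The shrinker $\mathbb S^2\times\mathbb R^{n-2}$ has $|{\Ric}|=1/\sqrt2$. Thus the size of the gap in Theorem \ref{Thm:main} is optimal up to a universal factor.
\item The measure $e^{-f}dg$ of the gaussian shrinker concentrates at distance $\sqrt{2n}$ from the origin, so $\sqrt n$ is the natural scale for a statement that is uniform in $n$. We do not know whether this order of the radius, or the exponent of $n$ in Corollary \ref{Cor:explicit}, is optimal.
\end{enumerate}

Turning to the second question, we show that in a fixed dimension the scalar curvature suffices, and so does a $C^0$ bound for the potential.

\begin{Theorem}\label{Thm:scalar}
For every $n$ there exists $\ep=\ep(n)>0$ such that the following holds. Let $p$ be a minimum point of $f$ on a Ricci shrinker $(M^n,g,f)$, and put $d=d(p,\cdot)$. Assume that $R(p)\le\ep$ and that one of the inequalities
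\begin{align*}
\textup{(a)}\quad R\ge R(p)-\ep d^2,\qquad\qquad\textup{(b)}\quad f\le f(p)+\big(\tfrac14+\ep\big)d^2
\end{align*}
holds on $B(p,1)$. Then the shrinker is gaussian.
\end{Theorem}

\noindent\emph{Remarks.}
\begin{enumerate}[(1)]
\item Theorem \ref{Thm:scalar} contains Theorem \ref{Thm:CZ}. Indeed, $\Ric\le\ep g$ and $R\ge0$ give $\Ric\ge-n\ep g$, and two integrations of \eqref{eq:shrinker} then give (b) with $n\ep$ in place of $\ep$.
\item Smallness of $R(p)$ alone is excluded for closed shrinkers with an entropy bound \cite[Theorem 1.3]{LLW21} and for nonflat K\"ahler shrinkers \cite[Theorem 0.7]{Zh26}. It should not be expected to suffice in general, since Angenent-Knopf \cite{AK22} construct shrinkers in dimensions $5\le n\le9$ by smoothing Ricci-flat cones at arbitrarily small scales.
\end{enumerate}

The strongest statement one could hope for at the scale $\sqrt n$ would assume only a universal upper bound for the eigenvalues of $\Ric$. For general shrinkers we have not proved this; Corollary \ref{Cor:explicit} gives the bound $\ep_0/n$. For K\"ahler shrinkers it holds with the best possible constant.

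\begin{Theorem}\label{Thm:Kahler}
There exists a universal constant $L_0$ such that a K\"ahler Ricci shrinker of real dimension $n$ is gaussian whenever
\begin{align*}
\Ric<\tfrac12g\quad\text{ on }\quad B(p,L_0\sqrt n)
\end{align*}
for a critical point $p$ of $f$.
\end{Theorem}

The example $\mathbb{CP}^1\times\mathbb C^{n/2-1}$ shows that the inequality has to be strict. A related global result is the uniqueness of the K\"ahler shrinker with bounded Ricci curvature on complex Euclidean space, due to Conlon-Deruelle-Sun \cite{CDS24}.

Finally, Theorem \ref{Thm:main} sharpens the criterion for removable singularities in \cite[Theorem 1.4]{CZ26}, where the constant depends on $n$ in an unspecified way and the radius is $6n\sqrt{|t|}$.

\begin{Theorem}\label{Thm:flow}
Let $(M^n,g_t)_{t\in[-T,0)}$ be a Type I Ricci flow on a closed manifold and let $x\in M$. Assume that one of the following two conditions holds for all $t$ close to $0$:
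\begin{align*}
|{\Ric_{g_t}}|\le\frac{\ep_0}{|t|}\ \text{ on }\ B_{g_t}\big(x,2\sqrt{n|t|}\big),\qquad
\Ric_{g_t}\le\frac{\ep_0}{n^2|t|}g_t\ \text{ on }\ B_{g_t}\big(x,\sqrt{|t|}\big).
\end{align*}
Then $x$ is not a singular point in the sense of \cite{EMT11}.
\end{Theorem}

The main step in the proof of Theorem \ref{Thm:main} is a lower bound for the entropy. We follow the integral of $e^{-\beta f}$ over a neighborhood of $p$ as $\beta$ decreases from $\infty$. After a normalization, the second derivative of its logarithm is, up to boundary terms,
\begin{align*}
\beta^{-2}\Big((\beta-1)^2\Var R-2\,\E|{\Ric}|^2\Big),
\end{align*}
where the variance and the mean refer to the weight $e^{-\beta f}$. Estimating the two terms separately leads to a divergent integral. We show that they cancel to leading order, with an error independent of $n$.

\section{Preliminaries}

Except in Section 4, the letters $C$ and $c$ denote positive universal constants which may change from line to line. We write $A*B$ for a universal linear combination of contractions of $A\otimes B$ in which every contracted pair has \emph{one index in $A$ and one in $B$}. No trace of a single factor is allowed. Hence $|A*B|\le C|A||B|$ by the Cauchy-Schwarz inequality.

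\subsection{Basic identities and the entropy}

On a shrinker, $R\ge0$ by \cite{Che09}, and hence $|\nabla f|^2\le f$. By \cite{CZ10}, $f$ is proper with quadratic growth and the volume growth is polynomial. With $\Delta_f=\Delta-\nabla_{\nabla f}$, we have the standard identities (see \cite{MW11})
\begin{gather}
\Delta f=\tfrac n2-R,\qquad\Delta_ff=\tfrac n2-f,\qquad\dv\Ric=\tfrac12\nabla R=\Ric(\nabla f),\label{eq:id1}\\
\nabla_lR_{ijkl}=R_{ijkl}f_l=\nabla_jR_{ik}-\nabla_iR_{jk},\label{eq:id2}\\
\Delta_fU=U+\Rm*\,U\qquad\text{for }U=\Ric\text{ and }U=\Rm.\label{eq:id3}
\end{gather}
The canonical Ricci flow is $g_t=|t|\psi_t^*g$ for $t<0$, where $\partial_t\psi_t=|t|^{-1}\nabla f\circ\psi_t$ and $\psi_{-1}=\operatorname{id}$.

The entropy $\mu(M)$ is defined by $e^{\mu(M)}=(4\pi)^{-n/2}\int_Me^{-f}dg$. By \cite{CN09,LW20}, Perelman's functional satisfies
\begin{align}\label{eq:LSI}
\mu(g,\tau)\ge\mu(M)\qquad\text{for all }\tau>0.
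\end{align}
We shall estimate $\mu(M)$ by means of a monotonicity formula which appears in \cite{WW25}.

\begin{Lemma}\label{Lm:monotone}
For all $\beta\ge1$ we have $e^{\mu(M)}\ge(\beta/4\pi)^{n/2}\int_Me^{-\beta f}dg$.
\end{Lemma}

\begin{proof}
The function $\Delta f-\beta|\nabla f|^2=\frac n2-\beta f+(\beta-1)R$ has integral zero against $e^{-\beta f}$. Therefore
\begin{equation*}
\frac d{d\beta}\Big(\beta^{n/2}\int_Me^{-\beta f}dg\Big)=-(\beta-1)\beta^{n/2-1}\int_MRe^{-\beta f}dg\le0.\qedhere
\end{equation*}
\end{proof}

\subsection{Derivative estimates}

We go through Shi's argument \cite{Shi89} to check that the dimension does not enter.

\begin{Lemma}\label{Lm:Shi}
Let $\rho$ be a smooth function on an open subset of a shrinker, with $\{\rho\le1\}$ compact. Suppose that $|{\Rm}|$, $|\nabla\rho|^2$ and $\Delta_f\rho$ are at most $\Lambda>0$ on $\{\rho\le1\}$, and that $|{\Ric}|\le b$ there, where $b>0$. Then
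\begin{align*}
|\nabla^k{\Rm}|\le C\Lambda^{1+k/2},\qquad|\nabla^k{\Ric}|\le Cb\Lambda^{k/2}\qquad\text{on }\{\rho\le0\},\quad k=1,2.
\end{align*}
\end{Lemma}

\begin{proof}
For any tensor $U$ we have
\begin{align*}
\Delta_f\nabla U=\nabla\Delta_fU+\tfrac12\nabla U+\Rm*\,\nabla U.
\end{align*}
Here the Ricci term of the commutator has combined with $\nabla^2f$ to give $\frac12\nabla U$, and the divergence of $\Rm$ has cancelled by \eqref{eq:id2}. So for $U=\Rm$ or $U=\Ric$, \eqref{eq:id3} gives
\begin{align}\label{eq:higher}
\Delta_f\nabla^kU=\big(1+\tfrac k2\big)\nabla^kU+\sum_{i=0}^k\nabla^i{\Rm}*\nabla^{k-i}U.
\end{align}
Put $u_k=\Lambda^{-k-2}|\nabla^k{\Rm}|^2$ or $u_k=b^{-2}\Lambda^{-k}|\nabla^k{\Ric}|^2$, respectively. We treat $(U,k)=(\Rm,1)$, $(\Rm,2)$, $(\Ric,1)$, $(\Ric,2)$ in this order, and at the $j$-th step we bound $u_k$ on $D_j=\{\rho\le1-j/4\}$.

By the earlier steps and \eqref{eq:higher}, on $D_{j-1}$ we have $u_{k-1}\le C_1$ and
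\begin{align*}
\Delta_fu_{k-1}\ge\Lambda(2u_k-C),\qquad\Delta_fu_k\ge\Lambda(2u_{k+1}-Cu_k-C).
\end{align*}
Thus $G=(8C_1+u_{k-1})u_k$ satisfies
\begin{align*}
\Lambda^{-1}\Delta_fG\ge2u_k^2+16C_1u_{k+1}-8u_k\sqrt{C_1u_{k+1}}-C(1+u_k)\ge cG^2-C.
\end{align*}
Let $\eta$ be a nonincreasing function of $\rho$, equal to $1$ on $D_j$ and to $0$ outside $D_{j-1}$, with $|\nabla\eta|^2\le C\Lambda$ and $\Delta_f\eta\ge-C\Lambda$. At a positive maximum of $\eta^2G$ we get $c\eta^2G^2\le C+CG$. Hence $\eta^2G\le C$.
\end{proof}

\subsection{The weighted divergence}

Let $\phi$ be a smooth function on a Riemannian manifold, and put $\Ric_\phi=\Ric+\nabla^2\phi$. For a tensor $U=(U_i)$ with one distinguished index, let $\dv_\phi U=\nabla_iU_i-\phi_iU_i$. The Ricci identity gives
\begin{align}\label{eq:commute}
\nabla_j\dv_\phi U=\dv_\phi\nabla_jU-(\Ric_\phi)_{ij}U_i+\Rm*\,U,
\end{align}
where both divergences are taken in the distinguished index. If $U$ has compact support, we pair this with $U_j$ and integrate to obtain
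\begin{align}\label{eq:Bochner}
\int|\dv_\phi U|^2e^{-\phi}=\int\Big(\langle\nabla_iU_j,\nabla_jU_i\rangle+(\Ric_\phi)_{ij}\langle U_i,U_j\rangle+\langle\Rm*\,U,U\rangle\Big)e^{-\phi}.
\end{align}
The last term is absent when $U$ is a vector field.

On a complete manifold of bounded curvature, \eqref{eq:Bochner} remains true if $|U|^2$, $|\nabla U|^2$ and $|{\Ric_\phi}||U|^2$ are integrable against $e^{-\phi}$. To see this, take cut-off functions $\zeta_k\nearrow1$ with $|\nabla\zeta_k|\le1/k$, and apply \eqref{eq:Bochner} to $(\zeta_k-\zeta_l)U$ and to $\zeta_kU$.

\subsection{Uniformity of the entropy gap}

We need Yokota's gap theorem \cite{Yo12} with a constant independent of $n$, so we include a proof of that version. As in the $\ep$-regularity theorem of Hein-Naber \cite{HN14}, we use the entropy of the conjugate heat kernel at a point of almost maximal curvature.

\begin{Lemma}\label{Lm:gap}
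There exists a universal $\delta_0\in(0,1)$ such that every Ricci shrinker with $\mu(M)\ge-\delta_0$ is gaussian.
\end{Lemma}

\begin{proof}
Suppose that $M$ is not flat.

\medskip\noindent\textbf{Step 1. Reduction to bounded curvature.}
For large $j$, let $x_j$ maximize $(j-f)^2|{\Rm}|$ on $\{f\le j\}$. Put $K_j=|{\Rm}|(x_j)$ and $\ell_j=(j-f(x_j))/4$. Comparison with a fixed nonflat point shows that $K_j\ell_j^2/j\to\infty$. Let $\rho=(f-f(x_j))/\ell_j-1$. On $\{\rho\le1\}$ we have
\begin{align*}
|{\Rm}|\le4K_j,\qquad|\nabla\rho|^2\le j/\ell_j^2,\qquad\Delta_f\rho\le nj/\ell_j^2.
\end{align*}
For large $j$, Lemma \ref{Lm:Shi} gives $|\nabla^k{\Rm}|\le CK_j^{1+k/2}$ for $k\le2$ on $\{\rho\le0\}$, a set which contains $B(x_j,\ell_j/\sqrt j)$. The same bounds hold on this set for $g_t$ with $t\le-1$, because $f\circ\psi_t\le f$ for these $t$.

By \eqref{eq:LSI}, Perelman's noncollapsing argument \cite{Per02} and Hamilton's compactness theorem \cite{Ham95}, the flows $(M,K_jg_{-1+t/K_j},x_j)$ subconverge to a complete Ricci flow $(N,\tilde g_t,x)_{t\le0}$ with
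\begin{align*}
|{\Rm}|(x,0)=1,\qquad|{\Rm}|+|\nabla{\Rm}|+|\nabla^2{\Rm}|\le C,\qquad\mu(\tilde g_t,\tau)\ge\mu(M).
\end{align*}
The last inequality passes to the limit because it can be tested on compactly supported functions.

\medskip\noindent\textbf{Step 2. A lower bound for the loss of entropy.}
Let $d\nu_\tau=(4\pi\tau)^{-n/2}e^{-\phi}d\tilde g_{-\tau}$ be the conjugate heat kernel measure based at $(x,0)$. Let $\|\cdot\|$ be the norm of $L^2(\nu_\tau)$, and put $S=\Ric_\phi-\tilde g/(2\tau)$. Perelman's entropy formula \cite{Per02}, which is valid for complete flows of bounded curvature \cite{CTY11,HN14}, gives
\begin{align}\label{eq:Perelman}
\int_0^12\tau\|S\|^2\,d\tau\le-\mu(M).
\end{align}
Since $(\partial_t-\Delta)|{\Rm}|^2\le C|{\Rm}|^3\le C$, we also have $\|{\Rm}\|^2\ge1-C\tau$.

Let $P=\dv_\phi\Rm$. The Bianchi and Ricci identities give
\begin{align}\label{eq:P}
P_{jkl}=\nabla_iR_{ijkl}-\phi_iR_{ijkl}=\nabla_kS_{jl}-\nabla_lS_{jk}.
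\end{align}
Consider a time at which $\|S\|\le1$. By \eqref{eq:Bochner}, $\|P\|^2\ge\frac1{2\tau}-C$. So there is a universal $\tau_0\in(0,\frac12)$ such that $\|P\|\ge1$ if $\tau\le2\tau_0$.

Assume from now on that $\tau\in[\tau_0,2\tau_0]$. Applying \eqref{eq:Bochner} to $\Rm$ and to $\nabla{\Rm}$, and then using \eqref{eq:commute}, we get $\|P\|+\|\nabla P\|\le C$. Integrating $\langle\dv_\phi\Rm,\zeta_k^4|P|^2P\rangle$ by parts gives
\begin{align*}
\int\zeta_k^4|P|^4d\nu_\tau\le C\int\big(\zeta_k^4|P|^2|\nabla P|+\zeta_k^3|P|^3\big)d\nu_\tau,
\end{align*}
so $\int|P|^4d\nu_\tau\le C$ by Young's inequality. In particular $\int|S||P|^2d\nu_\tau\le C$. Now \eqref{eq:Bochner} shows that $Q_{jl}=\nabla_kP_{jkl}-\phi_kP_{jkl}$ satisfies $\|Q\|\le C$. By \eqref{eq:P} and one more integration by parts,
\begin{align*}
1\le\|P\|^2=-2\int\langle S,Q\rangle\,d\nu_\tau\le C\|S\|.
\end{align*}
We conclude that $\|S\|\ge c$ for every $\tau\in[\tau_0,2\tau_0]$. By \eqref{eq:Perelman}, $-\mu(M)$ is at least a positive universal constant.
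\end{proof}

\section{The proof of Theorem \ref{Thm:main}}

In this section $p$ is a critical point of $f$, $0<r\le2\sqrt n$, and
\begin{align*}
|{\Ric}|\le\ep\quad\text{ on }\quad B(p,r),
\end{align*}
where $0<\ep\le\frac1{100}$ is smaller than a universal constant fixed in Lemma \ref{Lm:curvature}. We set
\begin{gather*}
a=f(p)=R(p),\qquad h=f-a,\qquad T=0.24\,r^2,\\
\Omega_s=B(p,r)\cap\{h\le s\},\qquad V(s)=|\Omega_s|.
\end{gather*}
On $B(p,r)$ we have $\nabla^2h\ge0.49\,g$. Thus $h\ge0.245\,d^2(p,\cdot)$ there, and $p$ is the only critical point in this ball. For $0<s\le T$, the set $\Omega_s$ is a compact domain with smooth boundary. The flow of $-\nabla f$ preserves it and contracts it to $p$. Integrating $\nabla R=2\Ric(\nabla f)$ along this flow, we obtain
\begin{align}\label{eq:R-a}
\big|\,|\nabla h|^2-h\,\big|=|R-a|\le2\ep h\qquad\text{on }\Omega_T.
\end{align}

We first estimate the full curvature tensor. The idea of controlling $\Rm$ by $\Ric$ through the Bianchi identity comes from \cite{MW11}; see also \cite{KMW16}. Those papers use integral estimates, while we use the maximum principle.

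\begin{Lemma}\label{Lm:curvature}
Let $\Lambda=n/T$. On $\Omega_{0.95T}$ we have $|{\Rm}|\le C\Lambda$ and $|\nabla^k{\Ric}|\le C\ep\Lambda^{k/2}$ for $k=1,2$.
\end{Lemma}

\begin{proof}
Let $K(s)=\max_{\Omega_s}|{\Rm}|$. Given $s\in(0,T)$, put $\ell=(T-s)/2$ and $\rho=(h-s)/\ell$. By \eqref{eq:id1} and \eqref{eq:R-a}, both $|\nabla\rho|^2$ and $\Delta_f\rho$ are at most $2nT/\ell^2$ on $\Omega_T$. Lemma \ref{Lm:Shi} gives
\begin{align}\label{eq:Ric derivative}
|\nabla^k{\Ric}|\le C\ep\big(K(s+\ell)+nT\ell^{-2}\big)^{k/2}\qquad\text{on }\Omega_s,\quad k=1,2.
\end{align}
The second Bianchi identity implies
\begin{align*}
f_m\nabla_mR_{ijkl}+f_{km}R_{ijml}+f_{lm}R_{ijkm}=\nabla_l(R_{ijkm}f_m)-\nabla_k(R_{ijlm}f_m).
\end{align*}
By \eqref{eq:id2}, the right side has norm at most $4|\nabla^2{\Ric}|$. Pairing with $\Rm$, we find
\begin{align*}
\tfrac12\big\langle\nabla f,\nabla|{\Rm}|^2\big\rangle+(1-2\ep)|{\Rm}|^2\le4|\nabla^2{\Ric}||{\Rm}|.
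\end{align*}
At a point of $\Omega_s$ where $|{\Rm}|=K(s)$, the first term is nonnegative, because the flow of $-\nabla f$ preserves $\Omega_s$. Hence
\begin{align*}
K(s)\le C\ep\big(K(s+\ell)+nT\ell^{-2}\big).
\end{align*}
The finite number $Q=\sup_{0<s<T}(T-s)^2K(s)$ therefore satisfies $Q\le C\ep(Q+nT)$. If $C\ep\le\frac12$, then $Q\le nT$. The lemma follows from this bound and \eqref{eq:Ric derivative} with $s=0.95T$.
\end{proof}

From now on let $\beta\ge4n/r^2$, so that $\beta\ge1$ and $\beta T\ge0.96\,n$. Put
\begin{align*}
Z(\beta)=\int_{\Omega_T}e^{-\beta h}dg,\qquad u=(\beta-1)(R-a).
\end{align*}
The symbols $\E$, $\Var$, $\Cov$ and $\|\cdot\|$ will denote the mean, variance, covariance and $L^2$ norm for the probability measure $Z^{-1}e^{-\beta h}dg$ on $\Omega_T$. We abbreviate $\dv_{\beta f}$ to $\dv_\beta$.

This measure is small near the boundary. By the coarea formula and \eqref{eq:R-a},
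\begin{align*}
(1-2\ep)sV'(s)\le\int_{\partial\Omega_s}|\nabla f|=\int_{\Omega_s}\Delta f\le\frac n2V(s).
\end{align*}
So $V(T)\le2^{0.52n}V(T/2)$, and $Z\ge e^{-\beta T/2}V(T/2)\ge e^{-0.88\beta T}V(T)$. It follows that
\begin{align}\label{eq:tail}
\E\,\mathbf 1_{\{h\ge0.9T\}}\le e^{-\beta T/50},\qquad
\frac{e^{-\beta T}}Z\int_{\partial\Omega_T}|\nabla f|\le\beta Te^{-0.12\beta T}.
\end{align}

The next lemma is the cancellation described in the introduction. Its proof is an inequality of Cram\'er-Rao type.

\begin{Lemma}\label{Lm:variance}
We have $2\,\E|{\Ric}|^2-\Var u\le C\sigma(\beta)$, where $\sigma(\beta)=\ep^2\sqrt{\Lambda/\beta}+e^{-\beta T/50}$.
\end{Lemma}

\begin{proof}
Let $\chi:\Omega_T\to[0,1]$ be a fixed smooth function of $h/T$, equal to $1$ on $\Omega_{0.9T}$ and supported in $\Omega_{0.95T}$. Put $F=\chi\Ric$. Since $|\nabla\chi|^2\le C/T$ and $|\nabla^2\chi|\le C\sqrt n/T$, Lemma \ref{Lm:curvature} gives $|\nabla^kF|\le C\ep\Lambda^{k/2}$ for $k\le2$. The tensor
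\begin{align*}
A=\Ric_{\beta f}=\tfrac\beta2g-(\beta-1)\Ric
\end{align*}
commutes with $F$, and its eigenvalues lie in $[0.49\beta,0.51\beta]$. Since $\Lambda\le2\beta$, \eqref{eq:Bochner} yields
\begin{align}\label{eq:divF}
\|\dv_\beta F\|\le C\ep\sqrt\beta,\qquad\|\dv_\beta\nabla F\|\le C\ep\sqrt{\Lambda\beta}.
\end{align}

Define a compactly supported vector field $Y$ by $AY=-\dv_\beta F$. Then $\|Y\|\le C\ep/\sqrt\beta$. Put $W_{ik}=\nabla_iY_k-F_{ik}$. Differentiating the definition of $Y$ and using \eqref{eq:commute} and $AF=FA$, we get
\begin{align*}
A_{jk}W_{ik}=(\beta-1)\nabla_iR_{jk}\,Y_k-(\dv_\beta\nabla_iF)_j+(\Rm*\,F)_{ij}.
\end{align*}
By Lemma \ref{Lm:curvature} and \eqref{eq:divF},
\begin{align}\label{eq:W}
\|W\|\le C\ep\sqrt{\Lambda/\beta}.
\end{align}

The function $\xi=-\dv_\beta Y$ has mean zero. By \eqref{eq:id1}, $\nabla u=-2\dv_\beta\Ric$, and so
\begin{align*}
\Cov(u,\xi)=\E\langle\nabla u,Y\rangle=2\,\E\langle\Ric,\nabla Y\rangle.
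\end{align*}
On the other hand, \eqref{eq:Bochner} and the definition of $Y$ give
\begin{align*}
\|\xi\|^2\le\|\nabla Y\|^2+\E A(Y,Y)=\|\nabla Y\|^2+\E\langle F,\nabla Y\rangle.
\end{align*}
We now substitute $\nabla Y=\chi\Ric+W$ into the inequality $\Var u\ge2\Cov(u,\xi)-\|\xi\|^2$. The result is
\begin{align*}
\Var u\ge\E\big[(4\chi-2\chi^2)|{\Ric}|^2\big]-C\ep\|W\|-\|W\|^2.
\end{align*}
Since $4\chi-2\chi^2=2-2(1-\chi)^2$, the lemma follows from \eqref{eq:tail} and \eqref{eq:W}.
\end{proof}

\begin{Lemma}\label{Lm:entropy}
For every $\beta\ge4n/r^2$,
\begin{align*}
\mu(M)\ge-(\beta-1)R(p)-C\ep^2-Ce^{-\beta r^2/250}.
\end{align*}
\end{Lemma}

\begin{proof}
Define
\begin{align*}
\Phi(\beta)=\log\Big((\beta/4\pi)^{n/2}Z(\beta)\Big)-a,\qquad q(\beta)=\frac{a-\E u}\beta.
\end{align*}
Lemma \ref{Lm:monotone} gives $\mu(M)\ge\Phi(\beta)-(\beta-1)a$, so we have to bound $\Phi$ from below. The inequality $\log x\le x-1$, applied to the eigenvalues of $2\nabla^2f=g-2\Ric$ at $p$, shows that
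\begin{align}\label{eq:det}
\det\big(2\nabla^2f(p)\big)^{-1/2}\ge e^a.
\end{align}
By Laplace's method, $(\beta/4\pi)^{n/2}Z$ tends to the left side of \eqref{eq:det} as $\beta\to\infty$, and $\beta\,\E h$ stays bounded. In view of \eqref{eq:R-a}, it follows that
\begin{align}\label{eq:limits}
\lim_{\beta\to\infty}\Phi(\beta)\ge0,\qquad\lim_{\beta\to\infty}q(\beta)=0.
\end{align}

From \eqref{eq:shrinker} and \eqref{eq:id1} we compute
\begin{align}
\dv_\beta\nabla f&=\tfrac n2-a-\beta h+u,\label{eq:div1}\\
2\dv_\beta\big(\Ric(\nabla f)\big)&=R-2|{\Ric}|^2-\langle\nabla f,\nabla u\rangle.\label{eq:div2}
\end{align}
We apply the divergence theorem to the fields $\nabla f$, $(u-\E u)\nabla f$ and $\Ric(\nabla f)$. Since $|u|\le\beta T$, \eqref{eq:tail} shows that each boundary term is $O(e^{-\beta T/50})$, with a universal constant. The first field gives
\begin{align}\label{eq:Phi'}
\beta\Phi'=\tfrac n2-\beta\,\E h=\beta q+O(e^{-\beta T/50}).
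\end{align}
The other two give
\begin{align*}
\Cov(u,\beta h)&=\Var u+\E\langle\nabla f,\nabla u\rangle+O(e^{-\beta T/50})\\
&=\Var u+\E R-2\,\E|{\Ric}|^2+O(e^{-\beta T/50}).
\end{align*}
Moreover, $\frac d{d\beta}\E u=\E R-a-\Cov(u,h)$. Consequently
\begin{align*}
\beta^2q'=\Cov(u,\beta h)-\E R=\Var u-2\,\E|{\Ric}|^2+O(e^{-\beta T/50})\ge-C\sigma(\beta),
\end{align*}
by Lemma \ref{Lm:variance}. As $\sigma$ is decreasing, \eqref{eq:limits} implies $q\le C\sigma/\beta$. Then $\Phi'\le C\sigma/\beta$ by \eqref{eq:Phi'}. Using \eqref{eq:limits} once more, we arrive at
\begin{equation*}
\Phi(\beta)\ge-C\int_\beta^\infty\sigma(s)\frac{ds}s\ge-C\ep^2-Ce^{-\beta T/50}.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
If $r>2\sqrt n$, we replace $r$ by $2\sqrt n$. Apply Lemma \ref{Lm:entropy} with $\ep=\ep_0$ and $\beta=(4n+L)/r^2$, where $L>0$. If $r=2\sqrt n$, then $(\beta-1)R(p)\le L\ep_0$, because $R(p)\le\sqrt n\,\ep_0$. If $R(p)\le\ep_0r^2/n$, then $\beta R(p)\le(4+L)\ep_0$. In both cases
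\begin{align*}
\mu(M)\ge-(4+L)\ep_0-C\ep_0^2-Ce^{-L/250}.
\end{align*}
Choose $L$ large and then $\ep_0$ small, both universal, so that the right side is at least $-\delta_0$. Lemma \ref{Lm:gap} shows that the shrinker is gaussian.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:explicit}]
Suppose that $\Ric\le\eta g$ at a point. The tensor $\eta g-\Ric$ is nonnegative, and its trace $s=n\eta-R$ lies in $[0,n\eta]$. Hence $R\le n\eta$ and
\begin{align*}
|{\Ric}|^2\le n\eta^2-2\eta s+s^2\le n^2\eta^2.
\end{align*}
For $\eta=\ep_0n^{-2}\min\{r^2,n\}$, the hypotheses of Theorem \ref{Thm:main} are therefore satisfied.
\end{proof}

\section{The proof of Theorem \ref{Thm:scalar}}

In this section constants may depend on $n$. We again write $a=f(p)=R(p)$ and $h=f-a\ge0$. As in \cite{CZ26}, we apply Anderson's theorem at the first scale where the volume ratio has dropped by a definite amount. The conical functions of \cite{CZ26} are replaced by a direct estimate of the rate of this drop.

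We begin with three reductions. First, (a) implies (b). Indeed, let $\lambda=\sup h/d^2<\infty$, the supremum being taken over $B(p,1)\setminus\{p\}$. By (a), $|\nabla h|^2=h+a-R\le(\lambda+\ep)d^2$. Integration along geodesics gives $4\lambda^2\le\lambda+\ep$, and so $\lambda\le\frac14+\ep$.

Second, $\sqrt f\le\sqrt a+d/2$ gives $h\le(\frac14+\sqrt\ep)d^2$ where $d\ge1$. After renaming $\ep$, we may assume that
\begin{align}\label{eq:global}
a\le\ep\le\tfrac14,\qquad0\le h\le\lambda d^2\quad\text{on }M,\qquad\lambda:=\tfrac14+\ep.
\end{align}
Third, taking the product with a gaussian factor preserves \eqref{eq:global}, so we may assume $n\ge3$.

Let $dm=e^{-h}dg$ and $\Gamma=(4\pi\tau)^{-n/2}e^{-d^2/4\tau}$. With $\omega_n$ the volume of the Euclidean unit ball, put
\begin{align*}
\theta(r)=\frac{m(B(p,r))}{\omega_nr^n},\qquad I(\tau)=\int_M\Gamma\,dm,\qquad\bar I(\tau)=\frac1\tau\int_0^\tau I(t)\,dt.
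\end{align*}
All three functions tend to $1$ at $0$. If $\kappa$ is the probability density on $(0,\infty)$ proportional to $s^{n+1}e^{-s^2/4}$, then
\begin{align}\label{eq:average}
\bar I(\tau)=\int_0^1\!\!\int_0^\infty\theta\big(s\sqrt{t\tau}\big)\kappa(s)\,ds\,dt.
\end{align}

\begin{Lemma}\label{Lm:slow}
The function $e^{-\ep r^2/2}\theta(r)$ is nonincreasing, and
\begin{align*}
\tau\bar I'=I-\bar I\ge-C(\ep+\tau)\qquad\text{for }0<\tau\le1.
\end{align*}
\end{Lemma}

\begin{proof}
We use the Laplacian comparison as in \cite{WeWy09}. Along a minimal geodesic $\gamma$ from $p$, the second variation formula gives $\Delta d\le\frac{n-1}d-d^{-2}\int_0^dt^2\Ric(\gamma',\gamma')\,dt$. Insert \eqref{eq:shrinker}, integrate by parts twice and use \eqref{eq:global}. This yields
\begin{align*}
\Delta_fd\le\frac{n-1}d-\frac d6-\frac{2h}d+\frac2{d^2}\int_0^dh(\gamma(t))\,dt\le\frac{n-1}d+\ep d.
\end{align*}
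As usual, the resulting inequality holds on $M$ in the sense of distributions, and it implies the first assertion. In particular $\int d^{2k}\Gamma\,dm\le C\tau^k$ for $k=0,1,2$ and $\tau\le1$. It also implies
\begin{align*}
\partial_\tau\Gamma\le\Delta_f\Gamma+\frac{\ep d^2}{2\tau}\Gamma.
\end{align*}

We test the last inequality against the locally Lipschitz function $w=\lambda d^2-h$, which satisfies $0\le w\le d^2$. For $J(\tau)=\int w\Gamma\,dm$ we obtain
\begin{align*}
J'&\le-\int\langle\nabla w,\nabla\Gamma\rangle\,dm+C\tau
=\int\Big(\frac{\lambda d^2}\tau-\frac n2+f\Big)\Gamma\,dm+C\tau\\
&=4\lambda\tau I'+2n\ep I+\int f\Gamma\,dm+C\tau\le4\lambda\tau I'+C(\ep+\tau).
\end{align*}
Now integrate from $0$ to $\tau$, and use $J\ge0$, $J(0+)=0$ and $\int_0^\tau tI'(t)\,dt=\tau(I-\bar I)$.
\end{proof}

\begin{Lemma}\label{Lm:improve}
There exists $\delta_1=\delta_1(n)>0$ such that, if $\ep,\tau\le\delta_1$ and $\bar I(\tau)\ge1-\delta_1$, then $\bar I(\eta\tau)\ge1-C\sqrt\eta$ for all $\eta\in(0,1)$.
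\end{Lemma}

\begin{proof}
Put $r=\sqrt\tau$. By \eqref{eq:average} and the monotonicity in Lemma \ref{Lm:slow}, we have $\bar I(\tau)\le1-c(1-\theta(r))+C\ep$. Therefore $\theta(r)\ge1-C\delta_1$.

Following \cite{LLW21}, take a complete metric $\bar g$ which equals $e^{-2h/(n-2)}g$ on $B(p,1)$. On this ball
\begin{align*}
(n-2)\Ric_{\bar g}=df\otimes df+(n-1-f)g,
\end{align*}
so $|{\Ric_{\bar g}}|\le C$. For $s\le\frac12$, the metrics $g$ and $\bar g$, and likewise the measures $dm$ and $d\bar g$, agree on $B(p,2s)$ up to a factor $1+Cs^2$.

We recall Anderson's theorem \cite{And90} in its local form \cite[Theorem 2.2]{H19}; see also \cite[Theorem 2.2]{CZ26}. There is $\delta'(n)>0$ such that, if a ball of radius $r$ has $|{\Ric}|\le\delta'r^{-2}$ and volume at least $(1-\delta')\omega_nr^n$, then the $C^{1,1/2}$ harmonic radius at its center is at least $\delta'r$. For small $\delta_1$ this applies to $B_{\bar g}(p,r)$. In the harmonic chart, the coefficients of $\bar g$ oscillate by at most $Cs/r$ on the ball of radius $s\le cr$. Thus $\theta(s)\ge1-Cs/r$ for $s\le cr$. After enlarging $C$, this holds for all $s>0$, and \eqref{eq:average} gives the conclusion.
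\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:scalar}]
Let $\delta=\min\{\delta_1,\delta_0/10\}$ and let $\ep,\tau_0\le\delta$. Suppose that $\bar I(\tau)=1-\delta$ for some $\tau\le\tau_0$. Lemmas \ref{Lm:slow} and \ref{Lm:improve} give, for every $\eta\in(0,1)$,
\begin{align*}
1-\delta\ge1-C\sqrt\eta-C\ep\log(1/\eta)-C\tau_0.
\end{align*}
This is impossible if we choose first $\eta$ and $\tau_0$, and then $\ep$, small in terms of $n$. So $\bar I(\tau_0)>1-\delta$. By Lemma \ref{Lm:slow}, we may also arrange that $I(\tau_0)\ge1-2\delta$.

Apply Lemma \ref{Lm:monotone} with $\beta=(4\lambda\tau_0)^{-1}\ge1$. Using \eqref{eq:global} and $dg\ge dm$, we get
\begin{align*}
e^{\mu(M)}\ge e^{-\beta a}(4\lambda)^{-n/2}I(\tau_0)\ge e^{-\ep/\tau_0}(1+4\ep)^{-n/2}(1-2\delta).
\end{align*}
For small $\ep$ the right side exceeds $e^{-\delta_0}$, and Lemma \ref{Lm:gap} finishes the proof.
\end{proof}

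\section{The proof of Theorem \ref{Thm:Kahler}}

Write $n=2m$, $a=f(p)=R(p)<n/2$ and $h=f-a$, and put $T=n/\delta_0$. We first repeat the potential estimate of \cite{CZ10,HM11} with a cut-off at scale $\sqrt n$.

Let $\gamma$ be a minimal geodesic from $p$ to $x$ of length $d\ge2\sqrt n$, and let $\zeta(t)=\min\{t/\sqrt n,\,1,\,(d-t)/\sqrt n\}$. The second variation formula, together with $|\nabla f|\le\sqrt f$, gives
\begin{align*}
2\sqrt n&\ge\int_0^d\zeta^2\Ric(\gamma',\gamma')\,dt=\int_0^d\Big(\frac{\zeta^2}2+(\zeta^2)'(f\circ\gamma)'\Big)dt\\
&\ge\frac d2-\frac23\sqrt n-\Big(\sqrt a+\frac{\sqrt n}2\Big)-\Big(\sqrt{f(x)}+\frac{\sqrt n}2\Big).
\end{align*}
Hence $d(p,\cdot)\le2\sqrt f+10\sqrt n$ on $M$, and $\{h\le T\}\subset B(p,L_0\sqrt n)$ for a universal $L_0$. By hypothesis $\nabla^2f>0$ on this ball. So $p$ is a nondegenerate minimum, and it is the only critical point in $\{h\le T\}$.

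We claim that $V(s)=|\{h\le s\}|$ is given by
\begin{align}\label{eq:DH}
V(s)=\det\big(2\nabla^2f(p)\big)^{-1/2}\,\frac{(4\pi s)^m}{m!},\qquad0<s\le T.
\end{align}
This is a case of the Duistermaat-Heckman theorem \cite{DH82}, and we recall the argument. The field $\xi=J\nabla f$ is Killing, and $\iota_\xi\omega=-dh$ for the K\"ahler form $\omega$. Where $\xi\ne0$, put $\alpha=g(\xi,\cdot)/|\xi|^2$ and $\omega_s=\omega-d\big((h-s)\alpha\big)$. Since $\alpha(\xi)=1$ and $\iota_\xi d\alpha=0$, we have $\iota_\xi\omega_s=0$. Thus $\omega_s^m=0$, and
\begin{align*}
\omega^m=d\Big((h-s)\alpha\wedge\sum_{j=0}^{m-1}\omega^j\wedge\omega_s^{m-1-j}\Big).
\end{align*}
Integrate over $\{s_0\le h\le s\}$, where $s_0>0$. The boundary term at $h=s$ vanishes, and the one at $h=s_0$ is a polynomial in $s$ of degree at most $m$. As $s_0$ is arbitrary, $V$ is such a polynomial on $(0,T]$. Its asymptotics as $s\to0$ then force \eqref{eq:DH}.

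The proof of \eqref{eq:det} uses only $\nabla^2f(p)>0$. By \eqref{eq:det}, \eqref{eq:DH} and Markov's inequality,
\begin{align*}
e^{\mu(M)}\ge(4\pi)^{-m}e^{-a}\int_0^Te^{-s}V'(s)\,ds\ge\int_0^T\frac{s^{m-1}e^{-s}}{(m-1)!}\,ds\ge1-\frac mT=1-\frac{\delta_0}2\ge e^{-\delta_0}.
\end{align*}
The shrinker is therefore gaussian by Lemma \ref{Lm:gap}.\qed

\section{The proof of Theorem \ref{Thm:flow}}

Suppose that $x$ is singular. By \cite[Theorem 1.1]{EMT11}, a sequence of parabolic rescalings at $x$ converges smoothly to the canonical flow $|t|\psi_t^*g$ of a nonflat shrinker $(M_\infty,g,f)$, with base point $x_\infty$.

Both hypotheses are scale invariant and pass to the limit. Under the first one,
\begin{align*}
|{\Ric_g}|\le\ep_0\quad\text{ on }\quad B_g\big(\psi_t(x_\infty),2\sqrt n\big)\quad\text{ for all }t<0.
\end{align*}
As $t\to-\infty$, the point $\psi_t(x_\infty)$ follows the flow of $-\nabla f$ for an infinite time. Since $f$ is proper and bounded below, this trajectory accumulates at a critical point $p$. Hence $|{\Ric_g}|\le\ep_0$ on $B_g(p,2\sqrt n)$. Theorem \ref{Thm:main} does not require $p$ to be a minimum point, so it shows that the limit is flat. This is a contradiction.

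Under the second hypothesis, the same argument gives $\Ric_g\le\ep_0n^{-2}g$ on $B_g(p,1)$, and Corollary \ref{Cor:explicit} yields the contradiction.\qed

\begin{thebibliography}{WeWy09}

\bibitem[And90]{And90} Anderson, Michael T. \emph{Convergence and rigidity of manifolds under Ricci curvature bounds}. Invent. Math. 102 (1990), 429--445.

\bibitem[AK22]{AK22} Angenent, Sigurd B.; Knopf, Dan. \emph{Ricci solitons, conical singularities, and nonuniqueness}. Geom. Funct. Anal. 32 (2022), 411--489.

\bibitem[CZ10]{CZ10} Cao, Huai-Dong; Zhou, Detang. \emph{On complete gradient shrinking Ricci solitons}. J. Differential Geom. 85 (2010), 175--186.

\bibitem[CN09]{CN09} Carrillo, Jos\'e A.; Ni, Lei. \emph{Sharp logarithmic Sobolev inequalities on gradient solitons and applications}. Comm. Anal. Geom. 17 (2009), 721--753.

\bibitem[CMZ25]{CMZ25} Chan, Pak-Yeung; Ma, Zilu; Zhang, Yongjia. \emph{A local gap theorem for Ricci shrinkers}. Comm. Anal. Geom., to appear.

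\bibitem[CZ26]{CZ26} Chan, Pak-Yeung; Zhang, Yongjia. \emph{Rigidity and gap theorems for Ricci shrinkers}. arXiv:2605.08884.

\bibitem[CTY11]{CTY11} Chau, Albert; Tam, Luen-Fai; Yu, Chengjie. \emph{Pseudolocality for the Ricci flow and applications}. Canad. J. Math. 63 (2011), 55--85.

\bibitem[Che09]{Che09} Chen, Bing-Long. \emph{Strong uniqueness of the Ricci flow}. J. Differential Geom. 82 (2009), 363--382.

\bibitem[CDS24]{CDS24} Conlon, Ronan J.; Deruelle, Alix; Sun, Song. \emph{Classification results for expanding and shrinking gradient K\"ahler-Ricci solitons}. Geom. Topol. 28 (2024), 267--351.

\bibitem[DH82]{DH82} Duistermaat, J. J.; Heckman, G. J. \emph{On the variation in the cohomology of the symplectic form of the reduced phase space}. Invent. Math. 69 (1982), 259--268.

\bibitem[EMT11]{EMT11} Enders, Joerg; M\"uller, Reto; Topping, Peter M. \emph{On type-I singularities in Ricci flow}. Comm. Anal. Geom. 19 (2011), 905--922.

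\bibitem[Ham95]{Ham95} Hamilton, Richard S. \emph{A compactness property for solutions of the Ricci flow}. Amer. J. Math. 117 (1995), 545--572.

\bibitem[HM11]{HM11} Haslhofer, Robert; M\"uller, Reto. \emph{A compactness theorem for complete Ricci shrinkers}. Geom. Funct. Anal. 21 (2011), 1091--1116.

\bibitem[HN14]{HN14} Hein, Hans-Joachim; Naber, Aaron. \emph{New logarithmic Sobolev inequalities and an $\ep$-regularity theorem for the Ricci flow}. Comm. Pure Appl. Math. 67 (2014), 1543--1561.

\bibitem[H19]{H19} Huang, Shaochuang. \emph{A note on existence of exhaustion functions and its applications}. J. Geom. Anal. 29 (2019), 1649--1659.

\bibitem[KMW16]{KMW16} Kotschwar, Brett; Munteanu, Ovidiu; Wang, Jiaping. \emph{A local curvature estimate for the Ricci flow}. J. Funct. Anal. 271 (2016), 2604--2630.

\bibitem[LLW21]{LLW21} Li, Haozhao; Li, Yu; Wang, Bing. \emph{On the structure of Ricci shrinkers}. J. Funct. Anal. 280 (2021), Paper No. 108955.

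\bibitem[LW20]{LW20} Li, Yu; Wang, Bing. \emph{Heat kernel on Ricci shrinkers}. Calc. Var. Partial Differential Equations 59 (2020), Paper No. 194.

\bibitem[MW11]{MW11} Munteanu, Ovidiu; Wang, Mu-Tao. \emph{The curvature of gradient Ricci solitons}. Math. Res. Lett. 18 (2011), 1051--1069.

\bibitem[Na10]{Na10} Naber, Aaron. \emph{Noncompact shrinking four solitons with nonnegative curvature}. J. Reine Angew. Math. 645 (2010), 125--153.

\bibitem[Per02]{Per02} Perelman, Grisha. \emph{The entropy formula for the Ricci flow and its geometric applications}. arXiv:math/0211159.

\bibitem[Shi89]{Shi89} Shi, Wan-Xiong. \emph{Deforming the metric on complete Riemannian manifolds}. J. Differential Geom. 30 (1989), 223--301.

\bibitem[WZ26]{WZ26} Wang, Ganqi; Zhang, Yongjia. \emph{A gap theorem for metric solitons and its applications}. arXiv:2608.19565.

\bibitem[WW25]{WW25} Wang, Jie; Wang, Youde. \emph{Rigidity and $\ep$-regularity theorems of Ricci shrinkers}. Calc. Var. Partial Differential Equations 64 (2025), Paper No. 42.

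\bibitem[WeWy09]{WeWy09} Wei, Guofang; Wylie, Will. \emph{Comparison geometry for the Bakry-Emery Ricci tensor}. J. Differential Geom. 83 (2009), 377--405.

\bibitem[Yo12]{Yo12} Yokota, Takumi. \emph{Addendum to `Perelman's reduced volume and a gap theorem for the Ricci flow'}. Comm. Anal. Geom. 20 (2012), 949--955.

\bibitem[Zh26]{Zh26} Zhang, Junsheng. \emph{Some uniform estimates for K\"ahler-Ricci shrinkers}. arXiv:2608.30779.

\end{thebibliography}

\end{document}
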